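# A Limit Theorem and Better Codes for the Zero-Error $T$-User Binary Adder Channel

Claude

*Autonomous unpublished manuscript*

*Abstract:* In this paper we study the zero-error sum capacity $C_0(T)$ of the binary adder channel with $T$ users. It is known that $C_0(T)-\frac12\log_2T$ is bounded. We prove that this difference converges to a constant $\gamma$, and that
$$\gamma=\sup_{T\ge1}\Big[C_0(T)-\tfrac12\log_2\big(T+\tfrac25\big)\Big]\ \ge\ \tfrac12\log_2\tfrac{20}{7}=0.7572\ldots$$
Consequently, for all large $T$, errorless transmission costs less than $0.29$ bit of sum rate relative to the Shannon capacity. To our knowledge, the best earlier figure is about $0.34$ bit, reached along a sparse sequence of values of $T$. The codes are explicit. The exact value of $\gamma$ is not determined.

## I. Introduction

In the binary adder channel, $T$ synchronous users send binary words and the receiver observes their sum over the integers. A code is Uniquely Decodable (UD) if the sum always determines all the transmitted words. The supremum of the sum rates of UD codes is the zero-error sum capacity $C_0(T)$. Its value is not known for any $T\ge2$. Throughout, logarithms are to the base 2.

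Chang and Weldon [1] showed that the Shannon sum capacity is $\frac12\log T+\frac12\log\frac{\pi e}{2}+o(1)$, where the constant term is $1.047\ldots$. They also constructed UD codes whose ratio to this capacity tends to 1. Their codes are related to the detecting matrices of coin weighing [2-3]. Hughes and Cooper [4] reduced the difference from capacity to a constant, $0.547$ bit for their best codes. Khachatrian and Martirossian [5] obtained higher rates, for example sum rate 2 with six users. Further gains for small $T$ are given in [6], and a general method that raises the rate of a given code slightly is given in [7].

The standard way to enlarge a code is to take its Kronecker product with the $2\times2$ Hadamard matrix and add a user who occupies half of the coordinates. If the idle coordinates are shared perfectly, repeated doubling gives sum rate $\frac12\log T+0.7075\ldots$ at $T=3\cdot2^j$. As far as we know, no published construction has a larger asymptotic constant. Earlier results also leave open whether $C_0(T)-\frac12\log T$ converges or oscillates between successive doublings.

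We prove convergence and raise the constant to $0.7572\ldots$ for all large $T$. The proof has two ingredients. First, a user can asymptotically be charged only for the coordinates on which it is active. Second, the cosets of a Sylvester-Hadamard lattice of order $N$ can be represented by users who occupy at most $2N/5$ slots per coordinate on average, while doubling needs about $N/2$.

Section II contains the definitions and two basic lemmas. The new coset representatives are constructed in Section III. Section IV converts average occupancy into a number of users. The limit theorem is proved in Section V, and Section VI gives the conclusion and open problems.

## II. Preliminaries-Channel Model

A $T$-user code of length $n$ consists of nonempty sets $C_1,\dots,C_T\subseteq\{0,1\}^n$. The received vector is
$$Y=X_1+\cdots+X_T,\qquad X_t\in C_t,$$
and the sum rate is $\frac1n\sum_t\log|C_t|$. Translating a set $C_t$ does not affect unique decodability, so we use the following terminology.

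*Definition*: A nonempty set $C\subset\mathbb Z^n$ is *binary* if it is a translate of a subset of $\{0,1\}^n$. Its *support* is the set of coordinates on which it is not constant. A *system* of length $n$ is a finite, possibly empty, list $\mathcal S=(C_1,\dots,C_r)$ of binary sets. Its *size* is $\prod_a|C_a|$. Its *rate* and *load* are
$$R=\frac1n\sum_a\log|C_a|,\qquad \lambda=\frac1n\sum_a|\operatorname{supp}C_a|.$$

Let $L$ be a subgroup of $\mathbb Z^n$. The system is *separated modulo* $L$ if different tuples in $C_1\times\cdots\times C_r$ have sums that are incongruent modulo $L$. It is UD if it is separated modulo $\{0\}$. It is a *transversal* for $L$ if it is separated modulo $L$ and its size equals the index of $L$.

**Note 1** Two sets with disjoint supports can be *merged*, that is, replaced by their sumset. The sumset is again binary, and rate, load and separation are preserved. A UD system that can be merged into at most $T$ sets gives a $T$-user UD code of the same rate. Conversely, a $T$-user UD code is a UD system of load at most $T$.

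**Lemma 1** Let $L\subseteq L'$ be subgroups of $\mathbb Z^n$. Suppose that $\mathcal A$ is separated modulo $L$, that each set of $\mathcal A$ lies in a coset of $L'$, and that $\mathcal B$ is separated modulo $L'$. Then the combined list $\mathcal A\cup\mathcal B$ is separated modulo $L$.

*Proof*: Take two tuples whose sums are congruent modulo $L$. The contributions of $\mathcal A$ are congruent modulo $L'$, and hence so are those of $\mathcal B$. Thus the two tuples agree on $\mathcal B$. The contributions of $\mathcal A$ are then congruent modulo $L$, so the tuples agree on $\mathcal A$ as well. ∎

The next lemma is the usual product step, with the load recorded. The fact that a Kronecker product with an invertible sign matrix preserves errorless decoding appears, for signature matrices, in [8, Theorem 1].

**Lemma 2** Let $\mathbf W$ be an $N\times N$ matrix with entries in $\{0,\pm1\}$ and $\mathbf W^{\mathrm T}\mathbf W=w\mathbf I$, where $w\ge1$. Let $\mathcal B$ be a transversal for $\mathbf W\mathbb Z^N$ with load $\mu$. Let $\mathcal S_1,\dots,\mathcal S_N$ be UD systems, each of length $n$, rate $R$ and load $\lambda$. Then there is a UD system of length $Nn$ with
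$$\text{rate}\ \ R+\tfrac12\log w\qquad\text{and load}\ \ w\lambda+\mu.$$

*Proof*: Regard vectors of length $Nn$ as $N\times n$ matrices, and let $W_1,\dots,W_N$ be the columns of $\mathbf W$. For each $d$ and each set $C$ of $\mathcal S_d$, form the set
$$\{W_dX^{\mathrm T}:X\in C\}.\tag{1}$$
It is binary, and its support has $w|\operatorname{supp}C|$ elements. A sum over all the sets (1) has the form $\mathbf W\mathbf S$, where row $d$ of $\mathbf S$ is a sum of $\mathcal S_d$. Since $\mathbf W$ is invertible, these sets form a UD system. They all lie in the lattice $L'$ of matrices whose columns belong to $\mathbf W\mathbb Z^N$.

Now place a copy of $\mathcal B$ in each of the $n$ columns. Together these copies are separated modulo $L'$, so the whole system is UD by Lemma 1. The size of $\mathcal B$ is $|\det\mathbf W|=w^{N/2}$. Hence the rate is $(NnR+\frac{Nn}2\log w)/(Nn)$ and the load is $(Nwn\lambda+nN\mu)/(Nn)$. ∎

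## III. Transversals of Small Load

### III.1 Sylvester Matrices

Let $\mathbf H_1=[1]$, $\mathbf H_2=\begin{bmatrix}1&1\\1&-1\end{bmatrix}$ and $\mathbf H_{2N}=\mathbf H_2\otimes\mathbf H_N$. Let $O\subset\{0,1\}^4$ be the set of the eight words of odd weight. These are the bent functions of two variables.

**Lemma 3** The words of $O$ are pairwise incongruent modulo $\mathbf H_4\mathbb Z^4$.

*Proof*: Suppose that $U\ne V$ belong to $O$ and that $U-V=\mathbf H_4Z$ with $Z\in\mathbb Z^4$. Then $4\|Z\|^2=\|U-V\|^2\le4$, so $U-V$ is a column of $\mathbf H_4$ or its negative. All entries of such a vector are $\pm1$, and an even number of them are $+1$. Since $U-V$ has no zero entry, its entries $+1$ are exactly the ones of $U$. Their number is odd, a contradiction. ∎

**Theorem 1** For every $m\ge0$, the lattice $\mathbf H_{2^m}\mathbb Z^{2^m}$ has a transversal $\mathcal B_m$ of load
$$\mu_m\le\tfrac25\cdot2^m .$$
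Moreover, $\mathcal B_m$ can be merged into at most $2^{m-1}$ sets.

*Proof*: Take the empty list for $\mathcal B_0$ and the single set $\{00,10\}$ for $\mathcal B_1$. Thus $\mu_0=0$ and $\mu_1=\frac12$.

Let $m\ge2$ and $q=2^{m-2}$. Denote the columns of $\mathbf H_q$ by $h_1,\dots,h_q$ and put $K=\mathbf H_q\mathbb Z^q$. Write vectors of length $4q$ as four blocks $(Y_1,Y_2,Y_3,Y_4)$ of length $q$. Define
$$L=(\mathbf H_4\otimes\mathbf H_q)\mathbb Z^{4q},\qquad L'=\{(Y_1,\dots,Y_4)\in K^4:\ Y_1+Y_2+Y_3+Y_4\in2K\}.$$
Every element of $K^4$ has a unique expression $\sum_{d=1}^qZ_d\otimes h_d$ with $Z_d\in\mathbb Z^4$. It belongs to $L$ if and only if every $Z_d$ lies in $\mathbf H_4\mathbb Z^4$. It belongs to $L'$ if and only if every $Z_d$ has even coordinate sum. In particular, $L\subseteq L'$.

*Step 1.* Let $\mathcal A$ consist of the $q$ binary sets $\{U\otimes h_d:U\in O\}$, for $1\le d\le q$. A difference of two words of $O$ has even coordinate sum, so each of these sets lies in a coset of $L'$. By Lemma 3, $\mathcal A$ is separated modulo $L$. Its size is $8^q$ and its load is $q$.

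*Step 2.* Let $\mathcal B$ consist of a copy of $\mathcal B_{m-1}$ on the first two blocks, a copy of $\mathcal B_{m-2}$ on the third block, and a copy of $\mathcal B_{m-2}$ on the fourth block. We claim that $\mathcal B$ is separated modulo $L'$.

Suppose that two of its sums differ by $(Y_1,\dots,Y_4)\in L'$. Since $Y_3,Y_4\in K$, the two tuples agree on the last two blocks, and so $Y_3=Y_4=0$. It follows that $Y_1,Y_2\in K$ and $Y_1+Y_2\in2K$. Equivalently,
$$(Y_1,Y_2)=(A+B,\ A-B)\quad\text{for some }A,B\in K.$$
Thus $(Y_1,Y_2)\in\mathbf H_{2q}\mathbb Z^{2q}$, and the tuples also agree on the first two blocks.

*Step 3.* By Lemma 1, $\mathcal B_m=\mathcal A\cup\mathcal B$ is separated modulo $L$. Its size is
$$8^q\cdot(2q)^q\cdot\big(q^{q/2}\big)^2=(4q)^{2q}=|\det\mathbf H_{4q}|,$$
so it is a transversal. By induction, its load is
$$\mu_m=q+\tfrac12(\mu_{m-1}+\mu_{m-2})\le q+\tfrac15(2q+q)=\tfrac25\cdot4q.$$
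The three parts of $\mathcal B$ occupy disjoint coordinates, and each can be merged into at most $q$ sets. Hence $\mathcal B$ can be merged into at most $q$ sets, and $\mathcal B_m$ into at most $2q$ sets. ∎

**Example 1** A variant of Step 2 gives a UD code of length 16 and sum rate 3 with only 23 users. Take $q=4$ and the sets in Table 1. Repeated use of Lemma 1 along the chain $\{0\}\subset L\subset L'\subset K^4$ shows that the code is UD. For the third row, note that $\sum_d(\epsilon_d-\epsilon'_d)h_d\in2K$ forces $\epsilon=\epsilon'$. The code carries 48 bits. In comparison, four doublings of the one-user code give rate 3 at load $23.5$, and so require at least 24 users.

| Sets | Users | Bits | Separated modulo |
|---|---|---|---|
| $\{0,h\}$, where $h$ is a column of $\mathbf H_{16}$ | 16 | 16 | $\{0\}$ |
| $\{U\otimes h_d:U\in O\}$, $1\le d\le4$ | 4 | 12 | $L$ |
| $\{(\epsilon_1h_1,\dots,\epsilon_4h_4):\epsilon\in\{0,1\}^4\}$ | 1 | 4 | $L'$ |
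| $\mathcal B_2$ on each block, merged | 2 | 16 | $K^4$ |

Table 1. A 23-user UD code of sum rate 3.

### III.2 A Matrix of Weight Three

To reach values of $T$ between successive doublings, we need a second scaling factor. Let
$$\mathbf W=\begin{bmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{bmatrix},\qquad\text{so that }\mathbf W^{\mathrm T}\mathbf W=3\mathbf I.$$

**Lemma 4** The sets $\{0000,0100,0110\}$ and $\{0100,0010,0001\}$ form a transversal for $\mathbf W\mathbb Z^4$ of load $\frac54$.

*Proof*: Consider the forms $\phi(Y)=y_2+y_3+y_4$ and $\psi(Y)=y_1-y_3+y_4$ modulo 3. Up to sign, they are the inner products with the first two columns of $\mathbf W$, so they vanish on $\mathbf W\mathbb Z^4$. The form $\phi$ takes three different values on the first set and is constant on the second. The form $\psi$ takes three different values on the second set. Hence the nine sums are incongruent, and $|\det\mathbf W|=9$. The two supports have sizes 2 and 3. ∎

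## IV. From Load to Number of Users

The supports in a system may overlap so much that no two sets can be merged. The following theorem shows that this obstacle disappears after a product with a large Hadamard matrix.

**Theorem 2** Let $\mathcal S$ be a UD system of rate $R$ and load $\lambda$. There is a constant $\kappa=\kappa(\mathcal S)$ such that, for every $j\ge0$,
$$C_0(T)\ge R+\frac j2\qquad\text{whenever}\qquad T\ge\big(\lambda+\tfrac12\big)2^j+\kappa.$$

The proof is given in Appendix A.

## V. The Zero-Error Sum Capacity

Put
$$\gamma=\liminf_{T\to\infty}\Big[C_0(T)-\tfrac12\log T\Big].$$

**Lemma 5** $C_0(T)\le\frac12\log\big(\frac{\pi e}2(T+\frac13)\big)$. In particular, $\gamma\le\frac12\log\frac{\pi e}2$.

*Proof*: This is the standard entropy bound (cf. [1]). Let the users of a UD code of length $n$ and rate $R$ choose independent uniform words. Then $nR=H(Y)\le\sum_iH(y_i)$, and each $y_i$ is an integer variable of variance at most $T/4$. Adding an independent uniform variable on $[-\frac12,\frac12]$ gives a variable of differential entropy $H(y_i)$ and variance at most $\frac T4+\frac1{12}$. Hence $H(y_i)\le\frac12\log\big(2\pi e(\frac T4+\frac1{12})\big)$. ∎

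**Theorem 3 (Lower Bound from a Single System)** Every UD system of rate $R$ and load $\lambda$ satisfies
$$\gamma\ge R-\tfrac12\log\big(\lambda+\tfrac25\big).$$

*Proof*: We first prove the weaker inequality
$$\gamma\ge R-\tfrac12\log\big(\lambda+\tfrac58\big).\tag{2}$$
Apply Lemma 2 to the given system $b$ times, using the matrix and the transversal of Lemma 4. Each application replaces the load $x$ by $3x+\frac54$. We obtain a UD system $\mathcal S^{(b)}$ whose rate and load satisfy
$$R_b=R+\tfrac b2\log3,\qquad\lambda_b+\tfrac58=3^b\big(\lambda+\tfrac58\big).$$

Fix $0<\varepsilon<1$. Since $\log3$ is irrational, there is an integer $B$ such that every arc of length $\varepsilon$ in $\mathbb R/\mathbb Z$ contains $b\log3$ for some $0\le b\le B$. Let $\kappa$ be the largest of the constants $\kappa(\mathcal S^{(b)})$ for $0\le b\le B$, and put
$$M=\frac{T-\kappa}{\lambda+\frac58}.$$
For every sufficiently large $T$, there are integers $0\le b\le B$ and $j\ge0$ with $2^{-\varepsilon}M\le3^b2^j\le M$. Then $(\lambda_b+\frac12)2^j+\kappa\le T$, and Theorem 2 gives
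$$C_0(T)\ge R+\tfrac12\log(3^b2^j)\ge R+\tfrac12\log M-\tfrac\varepsilon2 .$$
Letting $T\to\infty$ and then $\varepsilon\to0$ proves (2) for every UD system.

Now apply Lemma 2 to the given system with $\mathbf H_{2^m}$ and the transversal of Theorem 1. The result has rate $R+\frac m2$ and load at most $2^m(\lambda+\frac25)$. For this system, (2) yields
$$\gamma\ge R-\tfrac12\log\big(\lambda+\tfrac25+\tfrac58\,2^{-m}\big).$$
The theorem follows as $m\to\infty$. ∎

**Theorem 4 (Limit Theorem)** As $T\to\infty$,
$$C_0(T)=\tfrac12\log T+\gamma+o(1).$$
Moreover,
$$\gamma=\sup_{T\ge1}\Big[C_0(T)-\tfrac12\log\big(T+\tfrac25\big)\Big]\qquad\text{and}\qquad\tfrac12\log\tfrac{20}7\le\gamma\le\tfrac12\log\tfrac{\pi e}2 .$$

*Proof*: Write $f(T)=C_0(T)-\frac12\log(T+\frac25)$, so that $\gamma=\liminf f(T)$. A $T$-user UD code has load at most $T$. Applying Theorem 3 to all such codes gives $\gamma\ge f(T)$ for every $T$. Therefore
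$$\gamma\ge\sup f\ge\limsup f\ge\liminf f=\gamma,$$
and equality holds throughout. The upper bound on $\gamma$ is Lemma 5. Since $C_0(1)=1$, we also have $\gamma\ge f(1)=1-\frac12\log\frac75=\frac12\log\frac{20}7$. ∎

**Corollary 1** The difference between the Shannon sum capacity and $C_0(T)$ converges as $T\to\infty$. Its limit is at most
$$\tfrac12\log\tfrac{7\pi e}{40}=0.2898\ldots$$

*Proof*: Subtract the expansion in Theorem 4 from the expansion $\frac12\log\frac{\pi eT}2+o(1)$ of the Shannon sum capacity [1]. ∎

**Note 2** Theorem 4 also holds if all users must have the same rate. It suffices to concatenate $T$ copies of a code and shift the users cyclically from one copy to the next.

**Note 3** The constant $\frac25$ in Theorem 1 cannot be replaced by any number below $\frac13$. To see this, let $N=2^m$ and let $Y$ be a uniformly chosen sum of a transversal of load $\mu$. For each column $h$ of $\mathbf H_N$, the map $Y\mapsto h^{\mathrm T}Y \bmod N$ is a surjective homomorphism that vanishes on $\mathbf H_N\mathbb Z^N$. Hence $h^{\mathrm T}Y$ is uniform modulo $N$, and it takes each integer value with probability at most $1/N$. Its variance is therefore at least $(N^2-1)/12$. Summing over the columns gives
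$$N\,\frac{N^2-1}{12}\le N\sum_i\operatorname{Var}y_i\le N\cdot\frac{N\mu}4,$$
so $\mu\ge(N^2-1)/(3N)$. Thus better transversals alone, applied to the one-user code, cannot raise the lower bound on $\gamma$ above $\frac12\log3=0.7924\ldots$.

## VI. Conclusion

We have shown that the zero-error sum capacity of the $T$-user binary adder channel has the form $\frac12\log T+\gamma+o(1)$, with $0.7572<\gamma<1.0471$. Every UD code, for any number of users, gives a lower bound on $\gamma$ through its rate and load.

We have not found the value of $\gamma$. Two smaller questions also remain. The first is to determine the best constant in Theorem 1, which lies between $\frac13$ and $\frac25$. The second is to find a short code that gives a better bound in Theorem 3 than the one-user code does.

## Appendix A

We prove Theorem 2 in three steps. The grouping in Step 2 is a form of Baranyai's factorization theorem [9] with multiplicities allowed, and we prove it directly.

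*Step 1.* Discard the sets of $\mathcal S$ that have one element. Placing several copies of $\mathcal S$ side by side, without merging, preserves unique decodability, the rate, the load and the support sizes. We may therefore assume that $\mathcal S=(C_1,\dots,C_r)$ has length $n$ and that each $s_a=|\operatorname{supp}C_a|$ divides $n$. For a permutation $g$ of the coordinates, let $g\mathcal S$ be the permuted system. A *batch* is a list of $P=n\cdot n!$ systems $g\mathcal S$ in which every permutation $g$ is used exactly $n$ times.

*Step 2.* We claim that the sets of a batch can be divided into $\lambda P$ groups, each consisting of sets with pairwise disjoint supports.

Fix $a$, and put $A=\operatorname{supp}C_a$ and $u=n/s_a$. Choose permutations $\pi_1,\dots,\pi_u$ such that $\pi_1A,\dots,\pi_uA$ partition the coordinates. For every permutation $g$, the group
$$g\pi_1C_a,\ \dots,\ g\pi_uC_a$$
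has pairwise disjoint supports. As $g$ runs over all permutations, each permutation occurs exactly $u$ times among the products $g\pi_i$. If we take each of these groups $s_a$ times, then each permutation occurs exactly $n$ times. This divides the copies of $C_a$ in the batch into $s_a\,n!$ groups. The total number of groups is $n!\sum_as_a=\lambda P$, as claimed.

*Step 3.* Let $N=2^j$. Apply Lemma 2 with $\mathbf W=\mathbf H_N$ and $\mathcal B=\mathcal B_j$. For $\mathcal S_1,\dots,\mathcal S_N$, take $\lfloor N/P\rfloor$ batches followed by fewer than $P$ further copies of $\mathcal S$. The resulting system is UD and has rate $R+\frac j2$.

The support of a set (1) consists of the matrix columns indexed by $\operatorname{supp}C$. Hence each group from Step 2 can be merged into one set. The complete batches then give at most $\lambda N$ sets, and the remaining copies give at most $rP$ sets. The $n$ copies of $\mathcal B_j$ occupy different columns, so by Theorem 1 they can be merged into at most $N/2$ sets in all. The total is at most $(\lambda+\frac12)N+rP$. By Note 1, the theorem holds with $\kappa=rP$. ∎
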